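\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\D{\mathscr{D}}
\def\PP{\mathscr{P}}
\def\SS{\mathcal{S}}
\def\QQ{\mathcal{Q}}
\def\ii{\mathrm{i}}

\begin{document}
\title[The optimal exponent for the full moment problem]{The optimal determinacy exponent for the full moment problem on semi-algebraic sets of generalized functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infusino, Kuna and Rota proved that a sequence of generalized functions obeying a quasi-analytic growth bound is realizable on a basic semi-algebraic set exactly when its Riesz functional is non-negative on the associated quadratic module. We prove this for distributions of any order and with no growth bound. We assume only that, for a total set of test functions, the polynomials are dense in $L^4$ of the one-dimensional marginals. We then show that the exponent $4$ is optimal. To this end we construct a positive semidefinite functional on $\RR[x,y]$ which is not a moment functional, although both marginals are determinate and the polynomials are dense in their $L^p$ spaces for every $p<4$. We also characterize the sequences for which positivity on a quadratic module always implies realizability, and we find all admissible exponents in finite dimensions.
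\end{abstract}
\maketitle

\section*{Introduction}
Random fields and random measures are often known only through their moment functions. One then wants to decide whether given candidates for these functions come from a measure, and whether this measure respects prescribed constraints. A natural class of constraints is described by the \emph{basic semi-algebraic} subsets of the space $\D'$ of generalized functions on $\RR^d$,
\[
\SS=\bigcap_{i\in Y}\{\eta\in\D' : P_i(\eta)\geq0\},
\]
where the $P_i$ are polynomials and the index set $Y$ is arbitrary.

If a sequence $m$ is realized by a measure on $\SS$, then its Riesz functional satisfies $L_m(h^2)\geq0$ and $L_m(P_ih^2)\geq0$ for all polynomials $h$. The main theorem of Infusino, Kuna and Rota \cite{IKR} gives the converse for \emph{determining} sequences. These consist of distributions of finite order, and obey a quasi-analytic growth bound uniformly on a total set of test functions.

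This paper asks how far that hypothesis can be relaxed. Each test function $f$ gives a sequence of numbers $\langle f^{\otimes n},m^{(n)}\rangle$, the \emph{marginal} of $m$ along $f$. We call a marginal \emph{$p$-determinate} if it has a unique representing measure $\sigma$ and the polynomials are dense in $L^p(\sigma)$. For $p=2$ this is ordinary determinacy, while Carleman's condition implies it for every $p<\infty$. We show that the theorem of \cite{IKR} holds when the marginals along a total set are $4$-determinate, and that it fails when $4$ is replaced by any smaller number. In particular, determinacy of these marginals does not suffice.

\subsection*{Previous results}
On $\RR^d$, Nussbaum \cite{Nu} showed that a positive semidefinite functional is a moment functional if all coordinate marginals but one satisfy Carleman's condition. Schm\"udgen \cite[Proposition~1]{Sch91} weakened Carleman's condition to density of the polynomials in $L^4$. According to Fuglede \cite[p.~62]{Fu}, this was also found by J.~P.~R.~Christensen. Uniqueness requires less: by Petersen \cite{Pe}, a measure with determinate marginals is determinate. We have found no earlier result deciding whether the exponent $4$ is needed for existence, or whether determinate marginals are enough.

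Lasserre \cite{La} located the support of the measure by a quadratic module, under a growth bound. Marshall \cite{Ma1,Ma2} did so under an approximation condition weaker than Carleman's, and remarked that its relation to the $L^4$ condition is unclear. Ghasemi, Kuhlmann and Marshall \cite{GKM} extended these results, and the $L^4$ existence theorem, to infinitely many variables. Their measures live on a product of lines, and their description of the support is restricted when there are uncountably many variables.

On duals of nuclear spaces, the basic existence theorem is due to Berezansky, Kondratiev and \v{S}ifrin, see \cite{BK}. It was generalized after \cite{IKR} by Schm\"udgen \cite{Sch18} and by Infusino, Kuhlmann, Kuna and Michalski \cite{IKKM}. In these works, positivity on squares leads to a measure through Carleman's condition. On cones one can use Stieltjes' condition instead \cite{Si,IK,Sch20}.

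The positive part of this paper builds on this literature. It combines the method of denominators of \cite{PV,Ma1,GKM} with Minlos' theorem, as in \cite{Sch18}, and with the $L^4$ condition of \cite{Sch91}. A conditional expectation allows us to treat total sets and arbitrary constraints. The principal new contribution is the construction showing that $4$ is optimal. It applies already in two variables, so it also shows that the theorem of Christensen and Schm\"udgen is sharp.

\subsection*{Outline of the contents}
Section~\ref{Sec-Prel} fixes the notation and collects the one-dimensional facts that we need. In Section~\ref{Sec-Main} we state the realizability theorem (Theorem~\ref{Main}), its optimality (Theorem~\ref{Sharp}) and a necessary and sufficient condition for its conclusion (Theorem~\ref{Exact}). The positive results are proved in Section~\ref{Sec-Proof}. Section~\ref{Sec-Opt} contains the counterexample and is independent of Section~\ref{Sec-Proof}. In Section~\ref{Sec-Appl} we recover the theorem of \cite{IKR}, show that our hypothesis allows arbitrary growth, and determine the whole range of exponents on $\RR^d$.

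\section{Preliminaries}\label{Sec-Prel}
\subsection{The space of generalized functions}
Let $\D$ be the real space $C_c^\infty(\RR^d)$ with its usual inductive topology, and let $\D'$ be its strong dual. For $f\in\D$ put $\Phi_f(\eta):=\langle f,\eta\rangle$. The space $\D'$ is Lusin \cite[Part~I, Chapter~II]{Sw}. Consequently its Borel $\sigma$-algebra is generated by the $\Phi_f$, and every family of open sets has a countable subfamily with the same union. By Minlos' theorem \cite[Chapter~IV]{GV}, each continuous positive definite function on $\D$ is the Fourier transform of a unique finite Borel measure on $\D'$.

Let $\PP$ be the algebra of polynomials
\[
P(\eta)=\sum_{j=0}^N\langle p^{(j)},\eta^{\otimes j}\rangle,\qquad p^{(0)}\in\RR,\quad p^{(j)}\in C_c^\infty(\RR^{dj}),
\]
and let $\PP_0$ be the unital subalgebra generated by the $\Phi_f$. Throughout, $m=(m^{(n)})_{n\in\NN_0}$ denotes a sequence of symmetric distributions $m^{(n)}$ on $\RR^{dn}$, not necessarily of finite order. Its \emph{Riesz functional} is $L_m(P):=\sum_j\langle p^{(j)},m^{(j)}\rangle$. We call $m$ \emph{positive semidefinite} if $L_m(h^2)\geq0$ for all $h\in\PP$. In this case $\|h\|_m:=L_m(h^2)^{1/2}$ is a Hilbertian seminorm. The seminorm $f\mapsto\|\Phi_f\|_m$ is continuous on the test functions supported in any fixed compact set, and hence on $\D$.

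\begin{lemma}\label{Approx}
Every $P\in\PP$ is continuous on $\D'$. Moreover, there are $P_k\in\PP_0$ such that $P_k\to P$ pointwise and $\|P-P_k\|_m\to0$ for every positive semidefinite $m$.
\end{lemma}
\begin{proof}
Given $p\in C_c^\infty(\RR^{dj})$, choose $\chi\in\D$ with $\chi^{\otimes j}=1$ on the support of $p$. Expand $p$ in a real Fourier series on a large cube and multiply by $\chi^{\otimes j}$. Since the Fourier coefficients decrease rapidly, we can write
\[
p=\sum_k c_k\,\varphi_{k,1}\otimes\dots\otimes\varphi_{k,j},\qquad \sum_k|c_k|<\infty,
\]
with all $\varphi_{k,l}$ in a bounded subset of $\D$. Hence $\langle p,\eta^{\otimes j}\rangle$ is continuous for uniform convergence on that subset. The partial sums converge to $p$ in $C_c^\infty(\RR^{dj})$. Applying this to each coefficient of $P$ gives $P_k\in\PP_0$ such that the coefficients of $P-P_k$, and so those of $(P-P_k)^2$, tend to zero as test functions.
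\end{proof}

We say that $m$ is \emph{realized} by $\mu$ on a Borel set $\SS\subseteq\D'$ if $\mu$ is a finite non-negative Borel measure with $\mu(\D'\setminus\SS)=0$, and every $P\in\PP$ is integrable with $\int P\,d\mu=L_m(P)$.

\subsection{Determinacy in one dimension}
By Hamburger's theorem, a positive semidefinite sequence of real numbers has a representing measure on $\RR$.

\begin{definition}[$p$-determinacy]
Let $2\leq p<\infty$. A positive semidefinite sequence of real numbers is \emph{$p$-determinate} if it has only one representing measure $\sigma$ and the polynomials are dense in $L^p(\sigma)$. We then also call $\sigma$ $p$-determinate.
\end{definition}

By a theorem of M.~Riesz, $\sigma$ is determinate if and only if the polynomials are dense in $L^2((1+t^2)\sigma)$; see \cite{Ak,Sch17}. Thus $2$-determinacy is the same as determinacy. The condition becomes stronger as $p$ increases.

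\begin{lemma}\label{OneDim}
Let $\sigma$ be a measure on $\RR$ with finite moments, and let $2<p<\infty$.
\begin{enumerate}[(a)]
\item If the polynomials are dense in $L^p(\sigma)$, then $\sigma$ is $p$-determinate.
\item If there are real polynomials $g_k$ with $|g_k(\ii)|\geq1$ and $\|g_k\|_{L^p(\sigma)}\to0$, then $\sigma$ is $p$-determinate.
\item If $\sigma$ is symmetric and $p$-determinate, then its image $\sigma^+$ under $t\mapsto t^2$ is $p$-determinate.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By H\"older's inequality, $L^p(\sigma)$ embeds continuously and densely in $L^2((1+t^2)\sigma)$. So Riesz's criterion applies.

(b) Let a complex function $u\in L^{p/(p-1)}(\sigma)$ annihilate all polynomials. Since $(g_k(t)-g_k(\ii))/(t-\ii)$ is a polynomial,
\[
g_k(\ii)\int\frac{u}{t-\ii}\,d\sigma=\int\frac{g_ku}{t-\ii}\,d\sigma\longrightarrow0 .
\]
Hence $u/(t-\ii)$ has integral zero, and so it too annihilates all polynomials. By iteration, $\int u\,(t-\ii)^{-n}d\sigma=0$ for all $n\geq1$. The same holds with $-\ii$ in place of $\ii$. The Cauchy transform of $u\sigma$ therefore vanishes in both half-planes, and $u=0$. Now apply (a).

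(c) For $u\in L^p(\sigma^+)$, approximate $u(t^2)$ by polynomials in $L^p(\sigma)$ and take their even parts. Then apply (a).
\end{proof}

\section{Realizability on basic semi-algebraic subsets of $\D'$}\label{Sec-Main}
Let $(P_i)_{i\in Y}$ be any family in $\PP$. We put
\begin{equation}\label{DefS}
\SS=\bigcap_{i\in Y}\{\eta\in\D':P_i(\eta)\geq0\}.
\end{equation}
This set is closed by Lemma~\ref{Approx}. The \emph{quadratic module} $\QQ$ of the family consists of all finite sums of terms $h^2$ and $P_ih^2$, with $h\in\PP$ and $i\in Y$.

\begin{definition}
Let $m$ be positive semidefinite. The \emph{marginal} of $m$ along $f\in\D$ is the sequence $(L_m(\Phi_f^n))_{n\in\NN_0}$. A set $E\subseteq\D$ is \emph{$m$-total} if its linear span is dense in $\D$ for the seminorm $f\mapsto\|\Phi_f\|_m$.
\end{definition}

Every total subset of $\D$ is $m$-total. Note that $m$-totality involves only $m^{(2)}$.

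\begin{theorem}\label{Main}
Let $m$ be positive semidefinite, and suppose that its marginals along the elements of an $m$-total set are $4$-determinate. Let $\SS$ be as in \eqref{DefS}. Then $m$ is realized on $\SS$ if and only if
\begin{equation}\label{Pos}
L_m(P_ih^2)\geq0\qquad\text{for all }h\in\PP,\ i\in Y.
\end{equation}
The realizing measure is unique among all measures on $\D'$.
\end{theorem}

The next theorem shows that $4$ cannot be lowered. This is so both for $\SS=\D'$ and for the cone of Radon measures, which is defined by the polynomials $\Phi_\varphi$ with $\varphi\geq0$. Regularity of the moment functions does not help.

\begin{theorem}\label{Sharp}
There are a sequence $m$ of non-negative functions $m^{(n)}\in C_c^\infty(\RR^{dn})$ and a set $E$ spanning $\D$ with the following properties.
\begin{enumerate}[(a)]
\item $L_m(h^2)\geq0$ and $L_m(\Phi_\varphi h^2)\geq0$ for all $h\in\PP$ and $0\leq\varphi\in\D$.
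\item For all $f\in E$ and all $2\leq p<4$, the marginal along $f$ is $p$-determinate.
\item No measure on $\D'$ realizes $m$.
\end{enumerate}
\end{theorem}

We deduce Theorem~\ref{Main} from an exact criterion.

\begin{definition}
Let $m$ be positive semidefinite. We call $f\in\D$ \emph{cancellable} if for every $P\in\PP$
\begin{equation}\label{Canc}
L_m\big((1+\Phi_f^2)Ph^2\big)\geq0\ \text{ for all }h\in\PP\quad\Longrightarrow\quad L_m(P)\geq0 .
\end{equation}
\end{definition}

\begin{theorem}\label{Exact}
Let $m$ be positive semidefinite and let $E$ be $m$-total. The following are equivalent.
\begin{enumerate}[(a)]
\item Every $f\in E$ is cancellable.
\item For every family $(P_i)_{i\in Y}$ satisfying \eqref{Pos}, the sequence $m$ is realized on the set \eqref{DefS}.
\end{enumerate}
\end{theorem}

\begin{remark}
Marshall's condition in \cite{Ma2} asks for complex polynomials $q_k$ with $\|1-(1+\Phi_f^2)|q_k|^2\|_m\to0$. It implies \eqref{Canc} by the Cauchy--Schwarz inequality. So Theorem~\ref{Exact} covers both this condition and the $L^4$ condition. Property \eqref{Canc} can be regarded as a dual form of the sufficient conditions in \cite{Ma1,Ma2}.
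\end{remark}

If a realizing measure is already known to exist, a smaller exponent is enough to locate its support.

\begin{corollary}\label{Supp}
Let $m$ be realized by $\mu$ on $\D'$. Suppose that for each $f$ in an $m$-total set, the marginal along $f$ is $p$-determinate for some $p=p(f)>2$. Then $\mu$ is concentrated on $\SS$ if and only if \eqref{Pos} holds.
\end{corollary}

Here $p=2$ is not allowed, as the proof of Theorem~\ref{FinDim} will show.

\section{Proof of the main result}\label{Sec-Proof}
\subsection{Realizability and denominators}
We begin with a criterion that assumes nothing about the marginals. For polynomial rings, statements of this kind appear in \cite{PV,Ma1,GKM}.

\begin{prop}\label{Denom}
Let $m$ be positive semidefinite and let $E$ be $m$-total. Let $\mathcal R$ be the set of finite products of polynomials $1+\Phi_f^2$ with $f\in E$. Then $m$ is realized on $\SS$ if and only if $L_m(P)\geq0$ for every $P\in\PP$ such that $RP\in\QQ$ for some $R\in\mathcal R$.
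\end{prop}
\begin{proof}
Such a $P$ is non-negative on $\SS$, so the condition is necessary. We prove sufficiency. If $L_m(1)=0$, then $L_m=0$ by the Cauchy--Schwarz inequality, so we may assume $L_m(1)>0$.

\smallskip\noindent\textbf{Step I: extension to fractions.}
Consider the algebra of functions $\mathcal B:=\{P/R:P\in\PP,\ R\in\mathcal R\}$ and the set $\QQ_{\mathcal B}:=\{P/R^2:P\in\QQ,\ R\in\mathcal R\}$. The latter is a convex cone which contains $1$ and is stable under multiplication by squares. By hypothesis, $L_m\geq0$ on $\QQ_{\mathcal B}\cap\PP$.

For $b=P/R$, the polynomial $R^2-1$ is a sum of squares, and so
\[
\frac{1+P^2}2-b=\frac{(1-b)^2}2+\frac{P^2(R^2-1)}{2R^2}\in\QQ_{\mathcal B}.
\]
Thus $\mathcal B=\PP+\QQ_{\mathcal B}$. By M.~Riesz's extension theorem, $L_m$ extends to a linear functional $L$ on $\mathcal B$ which is non-negative on $\QQ_{\mathcal B}$. Write $\|b\|:=L(b^2)^{1/2}$.

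\smallskip\noindent\textbf{Step II: a conditional expectation.}
Let $\mathcal C$ be the unital algebra generated by
\[
u_f:=\frac1{1+\Phi_f^2},\qquad v_f:=\frac{\Phi_f}{1+\Phi_f^2},\qquad f\in E.
\]
Since $1-u_f^2-v_f^2=(1-u_f)^2+v_f^2$, we have $\|u_fb\|^2+\|v_fb\|^2\leq\|b\|^2$. So $\mathcal C$ acts by commuting bounded self-adjoint operators on the Hilbert space associated with $(\mathcal B,\|\cdot\|)$. The spectral theorem gives a compact space $\Omega$, a finite Radon measure $\lambda$ on it, and a unital homomorphism $c\mapsto\hat c$ from $\mathcal C$ onto a dense subalgebra of $C(\Omega,\RR)$, such that $L(c)=\int\hat c\,d\lambda$.

For $b\in\mathcal B$ we have $|L(bc)|\leq\|b\|\,\|\hat c\|_{L^2(\lambda)}$. Hence there is a unique $T(b)\in L^2(\lambda)$ with
\[
L(bc)=\int T(b)\,\hat c\,d\lambda\qquad\text{for all }c\in\mathcal C .
\]
The map $T$ is linear and satisfies $T(1)=1$, $T(cb)=\hat c\,T(b)$ and $\|T(b)\|_{L^2}\leq\|b\|$. The functions $\hat c^{\,2}$ are uniformly dense among the non-negative continuous functions. Therefore
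\begin{equation}\label{Tpos}
T(b)\geq0\quad\lambda\text{-a.e.}\qquad\text{for }b\in\QQ_{\mathcal B}.
\end{equation}
Applying this to $(a+\kappa b)^2$ for all rational $\kappa$ gives $T(ab)^2\leq T(a^2)T(b^2)$ a.e. In particular, $\|T(ab)\|_{L^1}\leq\|a\|\,\|b\|$.

\smallskip\noindent\textbf{Step III: $T$ is multiplicative on $\PP$.}
The set
\[
\mathcal N:=\{a\in\mathcal B: T(ab)=T(a)T(b)\text{ for all }b\in\mathcal B\}
\]
is a unital subalgebra. It is closed for $\|\cdot\|$, because for $a'\in\mathcal N$
\[
\|T(ab)-T(a)T(b)\|_{L^1}\leq2\|a-a'\|\,\|b\| .
\]
Let $f\in E$. From $\hat u_f\,T(1+\Phi_f^2)=1$ we see that $\hat u_f\neq0$ a.e. From $\hat u_f\,T(\Phi_fb)=\hat v_f\,T(b)$ we then get $\Phi_f\in\mathcal N$. As $E$ is $m$-total, $\Phi_f\in\mathcal N$ for every $f\in\D$. Hence $\PP_0\subseteq\mathcal N$, and $\PP\subseteq\mathcal N$ by Lemma~\ref{Approx}.

\smallskip\noindent\textbf{Step IV: the measure and its support.}
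The function $f\mapsto\int\exp(\ii T(\Phi_f))\,d\lambda$ is positive definite. It is continuous on $\D$, since $\|T(\Phi_f)\|_{L^2}\leq\|\Phi_f\|_m$. By Minlos' theorem it is the Fourier transform of a measure $\mu$ on $\D'$.

For any $f_1,\dots,f_k\in\D$, the law of $(\Phi_{f_j})_j$ under $\mu$ equals the law of $(T(\Phi_{f_j}))_j$ under $\lambda$. By Step~III, the law of $P$ under $\mu$ therefore equals that of $T(P)$ under $\lambda$ for each $P\in\PP_0$. This extends to $P\in\PP$: with $P_k$ as in Lemma~\ref{Approx}, we have $P_k\to P$ pointwise and $T(P_k)\to T(P)$ in $L^2(\lambda)$.

It follows that each $P\in\PP$ is $\mu$-integrable, with $\int P\,d\mu=\int T(P)\,d\lambda=L_m(P)$. Moreover, $\mu(\{P_i<0\})=0$ for every $i\in Y$ by \eqref{Tpos}. The sets $\{P_i<0\}$ are open, so countably many of them cover $\D'\setminus\SS$. Hence $\mu(\D'\setminus\SS)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Exact}]
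Assume (a) and \eqref{Pos}, and put
\[
\mathcal M:=\{P\in\PP:L_m(Ph^2)\geq0\text{ for all }h\in\PP\}.
\]
Then $\QQ\subseteq\mathcal M$. If $f\in E$ and $(1+\Phi_f^2)P\in\mathcal M$, then \eqref{Canc} applied to each $Ph^2$ shows that $P\in\mathcal M$. Removing one factor of $R$ at a time, we see that $RP\in\QQ$ implies $P\in\mathcal M$, and so $L_m(P)\geq0$. Proposition~\ref{Denom} now gives (b).

Conversely, assume (b) and the left-hand side of \eqref{Canc}. Applying (b) to the single polynomial $(1+\Phi_f^2)P$ shows that $m$ is realized on $\{P\geq0\}$. Hence $L_m(P)\geq0$.
\end{proof}

\subsection{Cancellation and uniqueness}
The H\"older argument for part (b) of the next lemma goes back to \cite{Pe}.

\begin{lemma}\label{CancLemma}
Let $m$ be positive semidefinite. Then $f\in\D$ is cancellable in each of the following cases:
\begin{enumerate}[(a)]
\item the marginal along $f$ is $4$-determinate;
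\item the marginal along $f$ is $p$-determinate for some $p>2$, and $m$ is realized on $\D'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma$ represent the marginal, and put $p=4$ in case (a). Choose real polynomials $g_k\to(1+t^2)^{-1/2}$ in $L^p(\sigma)$. Then $g_k^2\to(1+t^2)^{-1}$ in $L^{p/2}(\sigma)$. It suffices to prove that, for every $P\in\PP$,
\begin{equation}\label{Lim}
L_m\big((1+\Phi_f^2)P\,g_k(\Phi_f)^2\big)\longrightarrow L_m(P).
\end{equation}

(a) For a polynomial $g$ we have $|L_m(Pg(\Phi_f))|\leq\|P\|_m\|g\|_{L^2(\sigma)}$. So there is $\rho_P\in L^2(\sigma)$ with $L_m(Pg(\Phi_f))=\int g\rho_P\,d\sigma$ for all $g$. The function
\[
\rho_{(1+\Phi_f^2)P}-(1+t^2)\rho_P
\]
lies in $L^{4/3}(\sigma)$ and annihilates all polynomials. It vanishes because the polynomials are dense in $L^4(\sigma)$. Hence $(1+t^2)\rho_P\in L^2(\sigma)$, and the left-hand side of \eqref{Lim} equals $\int g_k^2(1+t^2)\rho_P\,d\sigma$. This tends to $\int\rho_P\,d\sigma=L_m(P)$.

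(b) Let $\mu$ realize $m$. Its image under $\Phi_f$ is $\sigma$, by determinacy. Since $p/2>1$ and $(1+\Phi_f^2)P\in L^r(\mu)$ for all $r<\infty$, H\"older's inequality gives \eqref{Lim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main} and Corollary~\ref{Supp}]
In both statements \eqref{Pos} is clearly necessary. If it holds, then Lemma~\ref{CancLemma} and Theorem~\ref{Exact} provide a realizing measure on $\SS$. It remains to show that any two realizing measures on $\D'$ coincide.

Let $E$ be the given $m$-total set and let $f_1,\dots,f_k\in E$. The images of the two measures under $(\Phi_{f_1},\dots,\Phi_{f_k})$ have the same moments and determinate marginals. They are therefore equal, by Petersen's theorem \cite{Pe}. So the two Fourier transforms agree on the span of $E$. Both are Lipschitz for the seminorm $f\mapsto\|\Phi_f\|_m$, and hence they agree on $\D$.
\end{proof}

\section{Optimality of the exponent}\label{Sec-Opt}
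Theorem~\ref{Sharp} will follow from a statement in two variables.

\begin{theorem}\label{Plane}
There is a linear functional $L$ on $\RR[x,y]$ such that:
\begin{enumerate}[(a)]
\item $L(h^2)$, $L(xh^2)$, $L(yh^2)$ and $L(xyh^2)$ are non-negative for all $h\in\RR[x,y]$;
\item $(L(x^n))_n$ and $(L(y^n))_n$ are $p$-determinate for every $2\leq p<4$;
\item $L$ has no representing measure on $\RR^2$.
\end{enumerate}
\end{theorem}

We start from a functional which is negative on a non-negative polynomial, and perturb it infinitely often. Each perturbation enlarges the space on which the functional is positive definite. It also produces a polynomial which is small in $L^p$ of one marginal, as required in Lemma~\ref{OneDim}(b).

\subsection{Notation}
Let $V_{a,n}$ be the space of real polynomials of degree at most $a$ in $x$ and at most $n$ in $y$. For $h\in\RR[x,y]$ we write
\[
h=\sum_jh_j(x)y^j=\sum_{i,j}h_{ij}x^iy^j,\qquad |h|^2:=\sum_{i,j}h_{ij}^2 .
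\]
A linear functional $\Lambda$ on $\RR[x,y]$ is \emph{positive definite on} a subspace $W$ if $\Lambda(h^2)>0$ for all $h\in W\setminus\{0\}$. We put
\[
|\Lambda|_{a,n}:=\max\{|\Lambda(x^iy^j)|:i\leq2a,\ j\leq2n\}.
\]
Let $\gamma$ be the uniform probability measure on $[-1,1]$. We identify measures with the functionals they define.

For $2<p<4$, a \emph{$p$-pair} is a pair $(g,q)$ of even real polynomials in one variable such that
\[
|g(\ii)|\geq1\qquad\text{and}\qquad|g|^p\leq q\ \text{ on }\RR .
\]
The componentwise product of two $p$-pairs is a $p$-pair.

We will use the following standard fact twice.

\begin{lemma}\label{Finsler}
Let $W\subset\RR[x,y]$ be a finite dimensional subspace and let $\pi:W\to\RR^l$ be linear. If $\Lambda$ is positive definite on $\ker\pi$, then there are $A,c_0>0$ such that $\Lambda(h^2)+A|\pi h|^2\geq c_0|h|^2$ on $W$.
\end{lemma}
\begin{proof}
The sets $\{h\in W:|h|=1,\ \Lambda(h^2)+A|\pi h|^2\leq0\}$ are compact and decrease as $A$ increases. Their intersection is empty, so one of them is empty.
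\end{proof}

\subsection{The perturbation}
The core of the construction is the following statement.

\begin{prop}\label{Step}
Let $a,n\geq1$, let $\Lambda$ be positive definite on $V_{a,n}$, and let $2<p<4$ and $\varepsilon>0$. Then there are an integer $N>a$, a $p$-pair $(g,q)$ with $\deg q\leq N$, and a functional $\Lambda'$ positive definite on $V_{N,n}$, such that
\[
|\Lambda'-\Lambda|_{a,n}<\varepsilon\qquad\text{and}\qquad\Lambda'(q(x))<\varepsilon .
\]
\end{prop}

We raise the degree in $x$ for one power of $y$ at a time. The power $y^0$ is handled by a block version of Gauss quadrature.

\begin{lemma}\label{Gauss}
Under the hypotheses of Proposition~\ref{Step}, there are a functional $\Lambda_0$ and a $p$-pair $(g_1,q_1)$ such that $\Lambda_0=\Lambda$ on $V_{2a,2n}$, $\Lambda_0(q_1(x))=0$, and $\Lambda_0(h^2)\geq0$ for all $h\in V_{a,n}+\RR[x]$.
\end{lemma}
\begin{proof}
Give $V_{a,n}$ the inner product $(h,h'):=\Lambda(hh')$. Define a symmetric operator $J$ on it by $(Jh,h')=\Lambda(xhh')$. Then $Jh=xh$ whenever $xh\in V_{a,n}$, so $J^iy^j=x^iy^j$ for $i\leq a$ and $j\leq n$. Writing a power $J^i$ with $i\leq2a$ as a product of two powers of order at most $a$, we obtain
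\begin{equation}\label{Quad}
(f(J)y^j,y^l)=\Lambda(f(x)y^{j+l})\qquad\text{for }\deg f\leq2a,\quad j,l\leq n .
\end{equation}
For arbitrary $f\in\RR[x]$ define
\[
\Lambda_0(f(x)y^j):=\begin{cases}(f(J)1,y^j)&\text{if }j\leq n,\\ \Lambda(f(x)y^j)&\text{if }j>n.\end{cases}
\]
By \eqref{Quad}, $\Lambda_0=\Lambda$ on $V_{2a,2n}$.

Let $h\in V_{a,n}+\RR[x]$. For all $j,l\leq n$ we have
\[
\Lambda_0(h_jh_ly^{j+l})=(h_j(J)y^j,h_l(J)y^l).
\]
If $j=0$ or $l=0$, this is the definition of $\Lambda_0$. Otherwise $\deg(h_jh_l)\leq2a$, and it follows from \eqref{Quad}. Summing over $j$ and $l$, we find that $\Lambda_0(h^2)$ is the squared norm of $\sum_jh_j(J)y^j$.

Finally, put $g_1(t):=\prod_\xi(t^2-\xi^2)$, where $\xi$ runs over the eigenvalues of $J$, and $q_1:=g_1^2+g_1^4$. This is a $p$-pair, and $q_1(J)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Step}]\ 

\noindent\textbf{Step I: choice of the degrees.}
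Take $\Lambda_0,g_1,q_1$ from Lemma~\ref{Gauss} and put $d_1:=\deg q_1$. For $k=1,\dots,n$ in turn, choose an integer $r_k$ with
\begin{equation}\label{Choice}
(8-2p)\,r_k>d_k+2a+5 .
\end{equation}
This is the place where $p<4$ is essential. Then set
\[
G_k(u):=\prod_{l=1}^{r_k}\Big(1-\frac{u^2}{l^2}\Big),\qquad K_k(u):=G_k(u)^2(1+u^2)^{\lceil(p-2)r_k\rceil},
\]
and $d_{k+1}:=d_k+\deg K_k$. Since $|G_k(u)|\leq(1+u^2)^{r_k}$ on $\RR$, the pair $(G_k(\cdot/t),K_k(\cdot/t))$ is a $p$-pair for every $t>0$. We have $4r_k\leq\deg K_k<2pr_k+2$. So \eqref{Choice} and $p>2$ give
\begin{equation}\label{Degrees}
4r_k>2a+5,\qquad 4r_k\leq d_{k+1}<8r_k-2a-3 .
\end{equation}
Put $N:=d_{n+1}$, so that $N>a$. For $1\leq k\leq n+1$ let
\[
W_k:=\{h\in V_{N,n}:\deg h_j\leq a\text{ for all }j\geq k\}.
\]
We construct, for $k=1,\dots,n+1$, a functional $\Lambda_k$ and a $p$-pair $(g_k,q_k)$ with $\deg q_k=d_k$ such that
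\begin{equation}\label{Ind}
\Lambda_k\text{ is positive definite on }W_k,\qquad|\Lambda_k-\Lambda|_{a,n}<\varepsilon,\qquad\Lambda_k(q_k(x))<\varepsilon .
\end{equation}
Since $W_{n+1}=V_{N,n}$, the case $k=n+1$ is the proposition.

For $k=1$, take $\Lambda_1:=\Lambda_0+\delta\,\gamma\otimes\gamma$ with $\delta>0$ small. Now assume \eqref{Ind} for some $k\leq n$, and write $r:=r_k$. Below, $c,c',C$ denote positive constants which do not depend on $h$ or on the parameters $t,s\geq1$. We fix $c$ so that
\begin{equation}\label{Gram}
\int h(x,y)^2\,\gamma(dy)\geq c\sum_{j=0}^nh_j(x)^2\qquad\text{for }h\in V_{N,n},\ x\in\RR .
\end{equation}

\smallskip\noindent\textbf{Step II: the monomials $x^iy^k$ with $a<i<2r$.}
Let $W'$ be the span of $W_k$ and these monomials. We add mass on $2r$ distant vertical segments, and make the new pair vanish there. Put
\[
\omega_t(F):=t^{-2a-1}\sum_{1\leq|l|\leq r}\int F(lt,y)\,\gamma(dy),
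\]
\[
g_{k+1}(x):=g_k(x)G_k(x/t),\qquad q_{k+1}(x):=q_k(x)K_k(x/t).
\]
Then $(g_{k+1},q_{k+1})$ is a $p$-pair with $\deg q_{k+1}=d_{k+1}$, and $\omega_t(q_{k+1}(x))=0$. As $t\to\infty$ we have $|\omega_t|_{a,n}\to0$. We also have $\Lambda_k(q_{k+1}(x))\to\Lambda_k(q_k(x))$, because the left-hand side is a polynomial in $1/t$ and $K_k(0)=1$.

For $h\in W'$ let $\pi h:=(h_{ik})_{a<i<2r}$, so that $\ker\pi=W_k$. The polynomial $u\mapsto h_k(tu)$ has degree less than $2r$. Its values at the $2r$ points $\pm1,\dots,\pm r$ therefore control its coefficients. With \eqref{Gram} this gives
\[
\omega_t(h^2)\geq c\,t^{-2a-1}\sum_{1\leq|l|\leq r}h_k(lt)^2\geq c'\,t^{-2a-1}\sum_{i<2r}t^{2i}h_{ik}^2\geq c'\,t\,|\pi h|^2 .
\]
By Lemma~\ref{Finsler}, we can fix $t$ so large that $\tilde\Lambda:=\Lambda_k+\omega_t$ satisfies
\begin{equation}\label{Half}
\tilde\Lambda\text{ is positive definite on }W',\qquad|\tilde\Lambda-\Lambda|_{a,n}<\varepsilon,\qquad\tilde\Lambda(q_{k+1}(x))<\varepsilon .
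\end{equation}

\smallskip\noindent\textbf{Step III: the monomials $x^iy^k$ with $2r\leq i\leq N$.}
Put $\alpha:=4r-1$ and $\beta:=8r-2a-3$. Recalling that $F_{2k}(x)$ is the coefficient of $y^{2k}$ in $F$, define
\[
\theta_s(F):=s^{-\alpha}\int F_{2k}(su)\,\gamma(du)+s^{-\beta}\iint F(su,y)\,\gamma(du)\gamma(dy).
\]
The first term is not a positive functional. However, it vanishes on $\RR[x]$, since $k\geq1$. By \eqref{Degrees} we have $\alpha>2a$ and $\beta>d_{k+1}>2a$. Hence
\begin{equation}\label{Small}
|\theta_s|_{a,n}\to0\qquad\text{and}\qquad\theta_s(q_{k+1}(x))\to0\qquad\text{as }s\to\infty .
\end{equation}

Let $h\in W_{k+1}$, with the convention that $h_j=0$ for $j>n$. The coefficient of $y^{2k}$ in $h^2$ is $h_k^2+2\sum_{j<k}h_jh_{2k-j}$, and
\[
2s^{-\alpha}|h_jh_{2k-j}|\leq c\,s^{-\beta}h_j^2+c^{-1}s^{\beta-2\alpha}h_{2k-j}^2 .
\]
By \eqref{Gram}, the terms $c\,s^{-\beta}h_j^2$ are absorbed by the second part of $\theta_s$. Therefore
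\begin{equation}\label{Lower}
\theta_s(h^2)\geq s^{-\alpha}\int h_k(su)^2\gamma(du)-c^{-1}s^{\beta-2\alpha}\sum_{j<k}\int h_{2k-j}(su)^2\gamma(du).
\end{equation}
Now put $\pi'h:=(h_{ik})_{2r\leq i\leq N}$, so that $\ker\pi'=W'$. The first integral in \eqref{Lower} is at least $c'\sum_is^{2i}h_{ik}^2\geq c's^{4r}|\pi'h|^2$. For $j<k$ we have $2k-j\geq k+1$, and so $\deg h_{2k-j}\leq a$. Hence the last sum in \eqref{Lower} is at most $Cs^{2a}|h|^2$. Since $4r-\alpha=1$ and $\beta-2\alpha+2a=-1$, we conclude that
\[
\theta_s(h^2)\geq c'\,s\,|\pi'h|^2-c^{-1}C\,s^{-1}|h|^2\qquad\text{for }h\in W_{k+1}.
\]
By \eqref{Half} and Lemma~\ref{Finsler}, the functional $\Lambda_{k+1}:=\tilde\Lambda+\theta_s$ is positive definite on $W_{k+1}$ for all large $s$. By \eqref{Half} and \eqref{Small}, it also satisfies the other two conditions in \eqref{Ind} for large $s$. This completes the induction.
\end{proof}

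\subsection{Proof of the optimality}
\begin{proof}[Proof of Theorem~\ref{Plane}]
Motzkin's polynomial
\[
M:=x^4y^2+x^2y^4-3x^2y^2+1
\]
is not a sum of squares, and the sums of squares of elements of $V_{2,2}$ form a closed cone in $V_{4,4}$; see \cite{Sch17}. As in \cite{BCJ,Sch79}, we separate $M$ from this cone by a linear functional. After extending it to $\RR[x,y]$ and adding a small multiple of $\gamma\otimes\gamma$, we obtain $\Lambda^{(0)}$, positive definite on $V_{2,2}$, with $\Lambda^{(0)}(M)<0$. Put $a_0=n_0=2$.

For $j\geq1$ let $p_j:=4-1/j$. Let $z_j:=x$ for odd $j$ and $z_j:=y$ for even $j$. Apply Proposition~\ref{Step} to $\Lambda^{(j-1)}$ in the variable $z_j$, with exponent $p_j$ and some $\varepsilon_j\leq2^{-j}$. This gives a functional $\Lambda^{(j)}$, positive definite on a space $V_{a_j,n_j}$, and a $p_j$-pair $(g^{(j)},q^{(j)})$ such that
\[
q^{(j)}(z_j)\in V_{a_j,n_j},\qquad\Lambda^{(j)}(q^{(j)}(z_j))<2^{-j},\qquad|\Lambda^{(j)}-\Lambda^{(j-1)}|_{a_{j-1},n_{j-1}}<\varepsilon_j .
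\]
Both $a_j$ and $n_j$ are non-decreasing and tend to infinity. We choose $\varepsilon_j$ so small that the $j$-th step changes the value at $M$ by at most $2^{-j-1}|\Lambda^{(0)}(M)|$, and the value at each $q^{(l)}(z_l)$ with $l<j$ by at most $2^{-j}$.

The functionals $\Lambda^{(j)}$ converge on every monomial. Their limit $\Lambda$ is non-negative on all squares and satisfies
\[
\Lambda(M)<0,\qquad\Lambda(q^{(j)}(z_j))\leq2^{1-j}\quad\text{for all }j .
\]
Define $L(F):=\Lambda(F(x^2,y^2))$. This substitution turns each of $h^2$, $xh^2$, $yh^2$ and $xyh^2$ into a square, so (a) holds.

Let $\sigma$ be the symmetrization of a representing measure of $(\Lambda(x^n))_n$. It represents $\Lambda$ on the even polynomials in $x$. Hence, for odd $j$,
\[
\int|g^{(j)}|^{p_j}\,d\sigma\leq\int q^{(j)}\,d\sigma\leq2^{1-j}.
\]
Fix $2<p<4$. Since $p_j\geq p$ eventually and $\sigma$ is finite, $\|g^{(j)}\|_{L^p(\sigma)}\to0$ along odd $j$. By Lemma~\ref{OneDim}(b) and (c), the measure $\sigma^+$ is $p$-determinate. Its moments are the numbers $L(x^n)$. The even indices $j$ give the same conclusion for $y$. This proves (b).

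Suppose that $\nu$ represents $L$. By (b), its two marginals are the measures on $[0,\infty)$ just found. So $\nu$ is concentrated on $[0,\infty)^2$. On this quadrant, $M_+:=x^2y+xy^2-3xy+1$ is non-negative by the inequality of arithmetic and geometric means. But $L(M_+)=\Lambda(M)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sharp}]
Let $L$ be as in Theorem~\ref{Plane}. Choose non-zero, non-negative $\eta_1,\eta_2\in C_c^\infty(\RR^d)$ with disjoint supports, and regard them as elements of $\D'$. Put
\[
m^{(n)}:=L\big((x\eta_1+y\eta_2)^{\otimes n}\big),
\]
where $L$ acts on the variables $x,y$. Since $L(x^iy^j)\geq0$ for all $i,j$, these are non-negative test functions. Moreover, $L_m(P)=L\big(P(x\eta_1+y\eta_2)\big)$ for all $P\in\PP$.

For $\varphi\geq0$, the polynomial $\Phi_\varphi(x\eta_1+y\eta_2)$ is a non-negative combination of $x$ and $y$. This gives (a).

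Choose $f_1,f_2\in\D$ with $\langle f_i,\eta_j\rangle=\delta_{ij}$. The set $E:=\{f\in\D:\langle f,\eta_1\rangle\langle f,\eta_2\rangle=0\}$ spans $\D$, since it contains $f_1$ and the hyperplane $\{\langle f,\eta_1\rangle=0\}$. The marginal along any $f\in E$ is a dilation, possibly by zero, of one of the two marginals of $L$. This gives (b).

Finally, if $\mu$ realized $m$, then its image under $(\Phi_{f_1},\Phi_{f_2})$ would represent $L$. This proves (c).
\end{proof}

\begin{remark}
Theorem~\ref{Sharp} concerns hypotheses imposed on a total set, as in \cite{BK,IKR}. We do not know whether an exponent below $4$ suffices when it is assumed for \emph{every} test function.
\end{remark}

\section{Applications}\label{Sec-Appl}
\subsection{Growth conditions}
Let $m$ be positive semidefinite. Berg and Christensen \cite[Th\'eor\`eme~3]{BC83} proved that Carleman's condition
\[
\sum_{n\geq1}L_m(\Phi_f^{2n})^{-1/(2n)}=\infty
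\]
implies that the marginal along $f$ is $p$-determinate for every $p<\infty$. The same follows from Stieltjes' condition $\sum_nL_m(\Phi_f^n)^{-1/(2n)}=\infty$ when the marginal has a representing measure on $[0,\infty)$. Indeed, that measure is $\sigma^+$ for a symmetric $\sigma$ satisfying Carleman's condition, and Lemma~\ref{OneDim}(c) applies. So Theorem~\ref{Main} covers both conditions, with no uniformity in $f$.

In particular, it contains the main theorem of \cite{IKR}. There $\D$ carries a weaker nuclear topology, the projective limit of weighted Sobolev spaces $H_k$. One assumes that $m^{(n)}$ is continuous for this topology. One also assumes that, for a set $E$ which is total in it, the numbers
\[
m_n:=\sup_{f_1,\dots,f_{2n}\in E}|\langle f_1\otimes\dots\otimes f_{2n},m^{(2n)}\rangle|^{1/2}
\]
are finite and satisfy $\sum_n\big(\inf_{l\geq n}m_l^{1/l}\big)^{-1}=\infty$.

Under these assumptions $\|\Phi_f\|_m\leq C\|f\|_{H_k}$ for some $k$, so $E$ is $m$-total. Normalize $L_m(1)=1$. For $f\in E$, the sequence $L_m(\Phi_f^{2n})^{1/(2n)}$ is non-decreasing, and hence is bounded by $\inf_{l\geq n}m_l^{1/l}$. Thus Carleman's condition holds, and Theorem~\ref{Main} applies.

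The measure $\mu$ also lives on the smaller dual used in \cite{IKR}. To see this, choose $k'$ such that the embedding $H_{k'}\subseteq H_k$ is Hilbert--Schmidt. Orthonormalize a dense sequence of $\D$ in $H_{k'}$ to obtain $(e_l)$. Then $\int\sum_l\Phi_{e_l}^2\,d\mu<\infty$. So $\mu$-almost every $\eta$ is bounded for the norm of $H_{k'}$ on the span of the $e_l$, and by continuity on $\D$.

The next example shows that the hypothesis of Theorem~\ref{Main} implies no growth bound at all.

\begin{example}
Let $2\leq t_1<t_2<\dots$ and put $\sigma:=\sum_{l\geq1}t_l^{-l^2}\delta_{t_l}$. This measure has finite moments. The polynomials $g_n(t):=\prod_{l\leq n}(1-t/t_l)$ satisfy $|g_n(\ii)|\geq1$ and, for $n\geq4$,
\[
\int g_n^4\,d\sigma\leq\sum_{l>n}t_l^{4n-l^2}\leq\sum_{l>n}2^{4l-l^2}\longrightarrow0 .
\]
So $\sigma$ is $4$-determinate by Lemma~\ref{OneDim}(b). On the other hand, $\int t^k\,d\sigma\geq t_l$ whenever $k>l^2$. For a suitable choice of the $t_l$, the moments of order $k\geq2$ therefore exceed any prescribed sequence.

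Let $m$ be the moment sequence of the image of $\sigma$ under $t\mapsto t\eta_0$, where $0\neq\eta_0\in\D'$. All its marginals are $4$-determinate. If the $t_l$ grow fast enough, then Carleman's and Stieltjes' conditions fail for every $f$ with $\langle f,\eta_0\rangle\neq0$. In particular, they fail on every total set.
\end{example}

\subsection{Finite dimensional case}
The statements and proofs of Section~\ref{Sec-Proof} remain valid with $\RR^d$ in place of $\D$ and $\D'$. Here we can allow a different exponent for each coordinate and describe all possibilities.

\begin{theorem}\label{FinDim}
Let $p_1,\dots,p_d\in[2,\infty)$. Let $\mathcal L$ be the class of positive semidefinite functionals $L$ on $\RR[x_1,\dots,x_d]$ such that $(L(x_j^n))_n$ is $p_j$-determinate for each $j$.
\begin{enumerate}[(a)]
\item Every $L\in\mathcal L$ has a representing measure if and only if at most one $p_j$ is less than $4$.
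\item The following holds if and only if at most one $p_j$ is less than $4$ and no $p_j$ equals $2$: whenever $L\in\mathcal L$ is non-negative on the quadratic module of a family $(P_i)_{i\in Y}$, it has a representing measure on $\bigcap_i\{P_i\geq0\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Sufficiency is the theorem of Christensen and Schm\"udgen: a positive semidefinite functional has a representing measure if the polynomials are dense in $L^4$ of $d-1$ of its coordinate marginals. See \cite[Proposition~1]{Sch91} and, for general $d$, \cite[Theorem~4.11]{Ma1}. If two exponents are less than $4$, use Theorem~\ref{Plane} in these two variables and set the others to zero.

(b) Sufficiency follows from (a) and Corollary~\ref{Supp}. In view of (a), it remains to give a counterexample when some $p_j=2$. It is enough to do so on $\RR$, since the measure can then be placed on the $j$-th axis.

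Let $\tau\neq\tau'$ be two N-extremal solutions of an indeterminate moment problem. Their supports are infinite, closed, discrete and disjoint \cite{Ak}. Let $\xi\neq\zeta$ be atoms of $\tau$. By \cite[Theorem~7]{BC81}, the measure $\sigma:=\tau-\tau(\{\xi\})\delta_\xi$ is determinate. The polynomial $w:=(t-\xi)^2(t-\zeta)^2$ is bounded below by some $\varepsilon>0$ on the support of $\tau'$. For every polynomial $h$ we get
\[
\int wh^2\,d\sigma=\int wh^2\,d\tau=\int wh^2\,d\tau'\geq\varepsilon\int h^2\,d\tau'=\varepsilon\int h^2\,d\tau\geq\varepsilon\int h^2\,d\sigma .
\]
So the moment functional of $\sigma$ is non-negative on the quadratic module of $w-\varepsilon$. Yet its only representing measure has an atom at $\zeta$, where $w-\varepsilon<0$.
\end{proof}

\end{document}
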